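# Testing Sparse $GF(2)$ Polynomials One Monomial at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Lee, Matulef, Servedio and Wan proved that $s$-sparse $GF(2)$ polynomials in $n$ variables can be tested with $\mathrm{poly}(s,1/\epsilon)$ queries in time $n\cdot\mathrm{poly}(s,1/\epsilon)$. We give a short, self-contained proof of their theorem. Our tester builds a black box for one monomial of the input at a time, checks that this black box $g$ satisfies $g(x\wedge y)=g(x)g(y)$ on random inputs, and subtracts it.

The analysis uses no partition of the variables, no junta testing and no external learning algorithm. Beyond elementary probability, its only tool is Parseval's identity.

## 1 Introduction

**Background and motivation.** A function $f:\{0,1\}^n\to\{0,1\}$ is an *$s$-sparse polynomial* if it is the sum modulo 2 of at most $s$ monomials. We would like to tell such functions apart from those that are far from being $s$-sparse, using a number of black-box queries that does not depend on $n$. This budget rules out learning $f$, since naming even one of its variables takes $\Omega(\log n)$ queries.

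Diakonikolas et al. [DLM+07] solved the problem with $\tilde O(s^4/\epsilon^2)$ queries, but in time exponential in $s$. The first polynomial-time tester is due to Diakonikolas, Lee, Matulef, Servedio and Wan [DLM+08]. Bshouty [Bsh20] later achieved $\tilde O(s^2/\epsilon)$ queries in polynomial time, and there are further improvements for small $\epsilon$ [Bsh22, BH26].

**Our result: an elementary proof.** We reprove the main theorem of [DLM+08], with an explicit query bound.

**Theorem 1.** *There is an algorithm that, given an integer $s\ge1$, a parameter $0<\epsilon\le 1$ and black-box access to any $f:\{0,1\}^n\to\{0,1\}$, makes $\tilde O(s^4/\epsilon^2)$ queries and runs in time $n\cdot\mathrm{poly}(s,1/\epsilon)$. It accepts with probability at least $2/3$ if $f$ is an $s$-sparse polynomial. It rejects with probability at least $2/3$ if $f$ is $\epsilon$-far from every $s$-sparse polynomial.*

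As in [DLM+08], the factor $n$ is the cost of writing down a query. The query bound is weaker than Bshouty's; the contribution is the simplicity of the proof.

**Techniques.** The earlier polynomial-time testers all reduce $f$ to a function of few variables and then learn that function. In [DLM+08] the variables are partitioned at random, and the blocks are classified by their variation against a random threshold. The learner of Schapire and Sellie [SS96] is then run on simulated queries. The analysis also needs a bound of Karpinski and Luby [KL93] and the junta-testing machinery of [FKR+04].

The simplest version of this route that we know is that of Bshouty and Haddad [BH26], which streamlines [Bsh20]. It consists of a random restriction, a random partition, a search for the relevant blocks, a literal test on each block, self-correction of those literals, and a proper learner for the reduced function.

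**Current approach.** We work with whole monomials and never try to separate variables. If a point $a$ satisfies exactly one monomial $M$ of a polynomial $p$, then $p(a\wedge x)=M(x)$ for every $x$. So $a$ provides a black box for $M$, although it does not reveal the variables of $M$. The tester finds such a point, tests that the resulting black box is a monomial, subtracts it, and repeats. It accepts if almost nothing is left after at most $s$ subtractions.

The main ingredients have precedents. Parnas, Ron and Samorodnitsky [PRS02] test monotone DNF formulas by finding points that satisfy a single term and then testing each term. They also proposed the check $g(x\wedge y)=g(x)g(y)$. Our point $a$ comes from the shrinking loop in Bshouty's learner for low-degree sparse polynomials ([Bsh20, Section 4.8]; see also [Bsh22, Section 2.1]). The observation that random points miss long monomials is already used in [DLM+07].

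We add three things.

- Bshouty's loop runs until $a$ is the indicator vector of a monomial, which costs a factor $\log n$. We need only that a single monomial survives, and this takes a number of steps independent of $n$.
- Subtracting a black box in the obvious way doubles the cost of a query in each round. A triangular recurrence keeps that cost at most $s+1$.
- We give a short direct analysis of the check $g(x\wedge y)=g(x)g(y)$, so no monomial tester has to be quoted.

**Organization.** Section 2 fixes notation and introduces the AND test. Section 3 describes how to isolate a monomial, and Section 4 gives the tester and bounds its cost. Appendices A, B and C contain the full proofs of isolation, completeness and soundness.

## 2 Preliminaries and Background

**$GF(2)$ polynomials:** For $S\subseteq[n]$, the *monomial* $M_S(x)=\prod_{i\in S}x_i$ has *length* $|S|$; in particular $M_\emptyset=1$. A point $a$ *satisfies* $M$ if $M(a)=1$. Each Boolean function $p$ is the sum modulo 2 of a unique set of monomials, called the monomials of $p$. The 1-sparse polynomials are thus the monomials and the zero function.

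*Notation:* We write $\oplus$ for addition modulo 2, $x\wedge y$ for the coordinatewise AND, and $\log$ for $\log_2$. The notation $\tilde O$ hides factors polylogarithmic in $s/\epsilon$. Random points are uniform in $\{0,1\}^n$ and independent. Two functions are *$\delta$-close* if they differ on at most a $\delta$ fraction of the points, and *$\delta$-far* otherwise.

Every monomial obeys
$$M(x\wedge y)=M(x)M(y). \tag{1}$$
Consequently, for every polynomial $p$ and point $a$,
$$p(a\wedge x)=\bigoplus_{M\text{ a monomial of }p,\ M(a)=1}M(x). \tag{2}$$

We also need the standard bound on the distance of Reed–Muller codes.

**Fact 1.** *If $p\neq0$ and all monomials of $p$ have length at most $d$, then $\Pr_x[p(x)=1]\ge2^{-d}$.*

*Proof.* Let $M_S$ be a longest monomial of $p$. However the variables outside $S$ are fixed, $M_S$ is not cancelled. So the restricted polynomial equals 1 on at least one of its $2^{|S|}\le 2^d$ inputs. ∎

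### 2.1 The AND test

**AND test:** Given $g:\{0,1\}^n\to\{0,1\}$, draw random points $x,y$. The test *passes* if $g(x\wedge y)=g(x)g(y)$, and *fails* otherwise.

By (1), a monomial always passes. We prove the following converse in Appendix C.

**Lemma 1.** *Let $0<\delta<1$. If $g$ is $\delta$-far from every 1-sparse polynomial, then the AND test fails with probability at least*
$$\eta(\delta)\stackrel{\rm def}{=}\frac{\delta^2}{8\lceil\log(2/\delta)\rceil}.$$

Nehama [Neh13] proved a bound of this kind that depends on $n$. Filmus, Lifshitz, Minzer and Mossel [FLMM20] removed the dependence on $n$, as a consequence of a more general result whose proof uses Bourgain's junta theorem. Their bound is not polynomial in $\delta$, and we are not aware of an earlier dimension-free bound that is.

## 3 On restrictions which isolate a monomial

The procedure **Shrink** (Figure 1) turns coordinates of a point to zero while keeping the value of $p$ equal to 1.

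---

Algorithm **Shrink**$(p,a,T)$

**Input:** black-box access to $p$; a point $a$ with $p(a)=1$; an integer $T$.

1. Repeat $T$ times: draw a random point $x$, and if $p(a\wedge x)=1$, replace $a$ by $a\wedge x$.
2. Return $a$.

---

**Fig. 1.** The subroutine **Shrink**.

As the point shrinks it satisfies fewer monomials of $p$, but always at least one. The next theorem, proved in Appendix A, says that if these monomials are short then soon only one remains.

**Theorem 2.** *Let $p$ be an $s$-sparse polynomial. Let $a$ be a point with $p(a)=1$ that satisfies no monomial of $p$ of length greater than $d$. Then, except with probability at most $s^2\exp(-T/2^{d+1})$, the output of* **Shrink**$(p,a,T)$ *satisfies exactly one monomial of $p$.*

## 4 The testing algorithm Peel-Monomials

The tester appears in Figure 2. In round $k$, the function $r_k$ is the part of $f$ not yet accounted for, and $g_k$ is the candidate for the next monomial.

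---

Algorithm **Peel-Monomials**$(f,s,\epsilon)$

**Input:** black-box access to $f:\{0,1\}^n\to\{0,1\}$; parameters $s$ and $\epsilon$.

Set
$$L=\lceil\ln(10s^3)\rceil,\qquad m=\lceil 2L/\epsilon\rceil,\qquad d=\lceil\log(10ms^2)\rceil,$$
$$T=2^{d+1}L,\qquad \delta=\epsilon/(2s),\qquad N=\lceil L/\eta(\delta)\rceil.$$

For $k=1,\dots,s+1$, let $r_k=f\oplus g_1\oplus\dots\oplus g_{k-1}$ and do the following.

1. Draw $m$ random points. If $r_k$ is 0 on all of them, halt and accept. Otherwise, if $k=s+1$, halt and reject.
2. Let $a$ be the first of these points with $r_k(a)=1$. Set $a_k=$ **Shrink**$(r_k,a,T)$.
3. Compute and store the bits $g_j(a_k)$ for $j<k$. Define
$$g_k(x)=f(a_k\wedge x)\oplus\bigoplus_{j<k}g_j(a_k)\,g_j(x). \tag{3}$$
4. Run the AND test on $g_k$ independently $N$ times. If it ever fails, halt and reject.

---

**Fig. 2.** The algorithm **Peel-Monomials**.

### 4.1 Time and Query Complexity of Peel-Monomials

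Given a point $x$, query $f$ at $x,\ a_1\wedge x,\dots,a_k\wedge x$. Recurrence (3) then yields $g_1(x),\dots,g_k(x)$ in this order, and hence $r_{k+1}(x)$. Thus, for any $f$, evaluating all the functions defined so far at one point takes at most $s+1$ queries and $O(sn+s^2)$ time.

There are at most $s+1$ rounds, each with at most $m+T+1+3N$ evaluations. Since $m\le T=\tilde O(s^2/\epsilon)$ and $N=\tilde O(s^2/\epsilon^2)$, the tester makes $\tilde O(s^4/\epsilon^2)$ queries and runs in time $(n+s)\cdot\tilde O(s^4/\epsilon^2)$. Theorem 1 therefore follows from completeness and soundness, which are Theorems 3 and 4 below.

### 4.2 Sketch of completeness

Suppose $f$ is $s$-sparse and $g_1,\dots,g_{k-1}$ are distinct monomials of $f$. Then (3) says exactly that $g_k(x)=r_k(a_k\wedge x)$. The points of Step 1 are unlikely to satisfy a long monomial, so Theorem 2 makes $g_k$ a new monomial of $f$. After at most $s$ rounds no monomial is left. Appendix B gives the proof.

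### 4.3 Sketch of soundness

Here it does not matter how the functions $g_j$ were found. Step 4 checks that each of them is close to a 1-sparse polynomial, and Step 1 checks that $f$ is close to their sum. Appendix C gives the proof.

## 5 Conclusion and future directions

Sparse polynomials can be tested efficiently without first reducing the number of variables. We have made no attempt to economize on queries, and it would be interesting to match the bounds of [Bsh20, Bsh22, BH26] with an equally short argument.

The authors of [DLM+08] also ask for a tester over a general finite field $\mathbb F$ with complexity polynomial in $s$, $1/\epsilon$ and $|\mathbb F|$. Identity (1) holds over every field when $\wedge$ is read as the coordinatewise product, so the present approach may be of use there.

## A Proof of Theorem 2

Call a monomial of $p$ *alive* if the current point $a$ satisfies it. Coordinates of $a$ only change from 1 to 0, so a dead monomial stays dead, and every alive monomial has length at most $d$. Since $p(a)=1$ throughout, at least one monomial is always alive.

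Fix two distinct monomials $M,M'$ of $p$, named so that some variable $x_i$ occurs in $M$ but not in $M'$. Consider an iteration that starts with both alive. By (2), $p(a\wedge x)$ is the sum of the alive monomials. Setting $x_i=0$ in this sum leaves a nonzero polynomial, because $M'$ remains. By Fact 1,
$$\Pr_x[\,x_i=0\text{ and }p(a\wedge x)=1\,]\ \ge\ \tfrac12\cdot2^{-d}.$$
When this event occurs, $a$ is replaced by $a\wedge x$ and $M$ dies. Hence $M$ and $M'$ are both alive at the end with probability at most $(1-2^{-d-1})^T\le\exp(-T/2^{d+1})$. A union bound over the fewer than $s^2$ pairs finishes the proof. ∎

## B Completeness of the test

**Theorem 3.** *If $f$ is an $s$-sparse polynomial, then* **Peel-Monomials** *accepts with probability at least $4/5$.*

*Proof.* Say that round $k$ *starts well* if it is reached and $g_1,\dots,g_{k-1}$ are distinct monomials of $f$. In that case $r_k$ is the sum of the remaining monomials of $f$. Round 1 starts well. If round $s+1$ starts well, then $r_{s+1}=0$ and the tester accepts. So it suffices to show the following: given that a round $k\le s$ starts well, with probability at least $1-1/(5s)$ either it accepts or round $k+1$ starts well.

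The probability that some point drawn in Step 1 satisfies a monomial of $r_k$ of length greater than $d$ is at most $ms2^{-d}\le1/(10s)$. Suppose that this does not happen and that Step 1 does not accept. By Theorem 2, except with probability $s^2e^{-L}\le1/(10s)$, the point $a_k$ satisfies exactly one monomial $M$ of $r_k$. Applying (1) to the monomials $g_j$ in (3), and then (2) to $r_k$, we get for every $x$
$$g_k(x)=f(a_k\wedge x)\oplus\bigoplus_{j<k}g_j(a_k\wedge x)=r_k(a_k\wedge x)=M(x).$$
So $g_k$ is a monomial of $f$ different from $g_1,\dots,g_{k-1}$. It passes Step 4 by (1), and round $k+1$ starts well. ∎

## C Soundness of the test

**Theorem 4.** *If $f$ is $\epsilon$-far from every $s$-sparse polynomial, then* **Peel-Monomials** *accepts with probability at most $3/10$.*

*Proof.* Consider two kinds of error in round $k$:

- Step 1 accepts although $\Pr_x[r_k(x)=1]>\epsilon/2$.
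- Step 4 is passed although $g_k$ is $\delta$-far from every 1-sparse polynomial.

Each of these steps examines an already determined function at fresh random points. So the first error has probability at most $(1-\epsilon/2)^m\le e^{-L}$. By Lemma 1, the second has probability at most $(1-\eta(\delta))^N\le e^{-L}$. The probability of an error in any round is therefore at most $(2s+1)e^{-L}\le3/10$.

Suppose the tester accepts in round $k\le s+1$ and no error has occurred. Then $f$ is $(\epsilon/2)$-close to $g_1\oplus\dots\oplus g_{k-1}$, and each $g_j$ is $\delta$-close to a 1-sparse polynomial $h_j$. The distance from $f$ to the $s$-sparse polynomial $h_1\oplus\dots\oplus h_{k-1}$ is then at most $\epsilon/2+s\delta=\epsilon$, contrary to the hypothesis. ∎

It remains to prove Lemma 1. From here on, arithmetic is over the reals. We use the Fourier expansion $u=\sum_{S\subseteq[n]}\hat u(S)\chi_S$ of a function $u:\{0,1\}^n\to\mathbb R$, where $\chi_S(x)=\prod_{i\in S}(-1)^{x_i}$. Parseval's identity states that $\mathbb E[u^2]=\sum_S\hat u(S)^2$. If $u$ does not depend on $x_i$, then $\hat u(S)=0$ whenever $i\in S$.

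*Proof.* (Lemma 1) Put $\ell=\lceil\log(2/\delta)\rceil$ and $\gamma=\delta/(2\ell)$, and let
$$J=\{\,i\in[n]:\ \Pr_y[\,g(y)=1\text{ and }y_i=0\,]\le\gamma\,\}.$$
We show that $g$ has substantial Fourier weight on the sets $S\not\subseteq J$, and then that the test detects this weight.

If $I\subseteq J$ and $|I|\le\ell$, then $g$ and the product $gM_I$ differ with probability at most $\ell\gamma=\delta/2$, by a union bound. As $g$ is $\delta$-far from both $0$ and $M_I$, the function $gM_I$ is $(\delta/2)$-far from both. That is,
$$\Pr[M_I=1,\ g=1]>\delta/2\qquad\text{and}\qquad\Pr[M_I=1,\ g=0]>\delta/2. \tag{4}$$
This is impossible for $|I|=\ell$, since then $\Pr[M_I=1]=2^{-\ell}\le\delta/2$. Hence $|J|<\ell$, and (4) holds for $I=J$.

The function $h=\sum_{S\subseteq J}\hat g(S)\chi_S$ depends only on the variables in $J$, so it takes a single value $c$ on the points where $M_J=1$. By Parseval's identity and (4),
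$$\sum_{S\not\subseteq J}\hat g(S)^2=\mathbb E[(g-h)^2]\ \ge\ \frac\delta2\big((1-c)^2+c^2\big)\ \ge\ \frac\delta4. \tag{5}$$

Now fix $y$ with $g(y)=1$. The function $x\mapsto g(x\wedge y)$ does not depend on $x_i$ when $y_i=0$, so its Fourier coefficient at $S$ vanishes whenever $M_S(y)=0$. By Parseval's identity again,
$$\Pr_x[g(x\wedge y)\ne g(x)g(y)]=\mathbb E_x\big[(g(x)-g(x\wedge y))^2\big]\ \ge\sum_{S:\,M_S(y)=0}\hat g(S)^2.$$
Averaging over $y$, the test fails with probability at least
$$\sum_S\hat g(S)^2\,\Pr_y[\,g(y)=1\text{ and }M_S(y)=0\,].$$
If $S$ contains some $i\notin J$, then $y_i=0$ forces $M_S(y)=0$, so the probability multiplying $\hat g(S)^2$ exceeds $\gamma$. By (5), the sum is at least $\gamma\delta/4=\eta(\delta)$. ∎
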